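\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}

\title{Rigorous Bounds on the Initial Conditions\\ for Smooth Hybrid Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the onset of smooth hybrid inflation analytically. For a flat universe, we prove that the fraction of initial field values and velocities which fail to inflate adequately tends to zero as a power of the symmetry breaking scale, provided the initial energy density is not too high. For an open universe, we obtain a bound which also covers energy densities far above the inflationary one. We also find an explicit wedge of comparable sub-Planckian field values which all lead to inflation when curvature dominates initially.
\end{abstract}

In hybrid inflation$^{(1)}$ one scalar field supplies the vacuum energy while a second one rolls slowly along a valley of the potential. In the smooth variant$^{(2)}$, which arises in supersymmetric grand unified theories, the gauge symmetry is already broken along the valley, so no topological defects form when inflation ends. The valley is narrow, however, and one has to ask how often it is reached. Lazarides, Panagiotakopoulos and Vlachos$^{(3)}$ integrated the field equations in a flat universe for a grid of starting points at rest. Nearly all of these inflated, although successful and unsuccessful points were intermingled in a transition region. Surveys of the original hybrid model$^{(4,5)}$ were far less favourable. The finer scans of Clesse and Rocher$^{(6)}$, for sub-Planckian fields at rest, gave success rates of about 15\% for the original model and up to about 80\% for the smooth one. Initial velocities were included, for other hybrid potentials, in refs.(7,8), which found an intricately folded boundary between success and failure. All these rates are numerical. To our knowledge, it has not been proved that the success rate of the smooth model can approach unity.

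In this paper we prove that it does, using the exact homogeneous equations with arbitrary initial velocities. We do not follow the chaotic trajectories individually. We show instead that a trajectory which is never caught by the valley must lose energy at a definite rate, and that this leaves little phase space for such trajectories. We then show that, in a curvature dominated open universe, a whole wedge of starting points with comparable field values is successful, with no intermingling. Several ingredients are borrowed. The contraction of phase space volume is the form which Liouville's theorem takes in cosmology$^{(9)}$. Our energy estimates are inequality versions of the virial argument for an oscillating field$^{(10)}$ and of Pohozaev's identity$^{(11)}$. Extra friction was proposed as an aid to hybrid inflation in ref.(5). Negative curvature is known to limit the overshooting of a single field$^{(12)}$, and it was shown in ref.(13), by means of a first integral, to prevent overshooting for monomial potentials of degree at least four.

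The potential for the real singlet $\sigma$ and the symmetry breaking field $\chi$ is$^{(2,3)}$
\begin{equation}
V=\Big(\mu^2-\frac{\chi^4}{16M^2}\Big)^2+\frac{\chi^6\sigma^2}{16M^4}, \tag{1}
\end{equation}
with minima at $\sigma=0$, $|\chi|=v\equiv2(\mu M)^{1/2}$. We measure fields in units of the reduced Planck mass $m_P$ and rescale time so that energy densities are measured in units of $\mu^4$. Then $v$ is the only parameter, and
\begin{equation}
V=1+U,\qquad U=Y^2-2Y+B,\qquad Y=\frac{\chi^4}{v^4},\qquad B=\frac{16\chi^6\sigma^2}{v^8}. \tag{2}
\end{equation}
With $x=(\sigma,\chi)$ and $p=\dot x$, the evolution equations are
\begin{equation}
\dot p+3Hp+\nabla V=0,\qquad H^2=\frac\rho3+\frac\kappa{a^2},\qquad \rho=\frac{p^2}2+V. \tag{3}
\end{equation}
Here $H=\dot a/a>0$ and $a=1$ initially. The flat universe of ref.(3) has $\kappa=0$, and an open one has $\kappa>0$. We measure the amount of inflation by the shrinking of the comoving Hubble radius,
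\begin{equation}
{\cal N}=\sup_{0\le t_1<t_2}\ln\frac{\dot a(t_2)}{\dot a(t_1)}. \tag{4}
\end{equation}

Let $\Gamma$ be the set of all initial data $(x,p)$ with $\rho\le\rho_0$ and $|\sigma|\le L$, where $\rho_0\ge2$. Let $P$ be the fraction of $\Gamma$, in the measure $d^2x\,d^2p$, for which ${\cal N}<v^{-2}$. For small $v$ this criterion is much more demanding than the usual 60 e-foldings. Put $\lambda=v\rho_0^{1/8}$, which is the order of the largest allowed $|\chi|$. Throughout, $C$ denotes a positive absolute constant whose value may change from line to line. Our results are the following, where $\lambda_0>0$ is an absolute constant.

\medskip
(I) {\it If $\kappa=0$ and $\lambda\le\min(\lambda_0,L)$, then}
\begin{equation}
P\le C\,v^{1/9}\rho_0^{1/6}L^{-2/3}. \tag{5}
\end{equation}

(II) {\it Let $\kappa=\Omega\rho_0/3$ with $0<\Omega\le1$, and let $\lambda\le\min(\lambda_0,L)$. If $v$ is smaller than a positive number depending only on $\lambda$ and $\Omega$, then}
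\begin{equation}
P\le C\,\Omega^{-3/20}(\lambda/L)^{2/3}. \tag{6}
\end{equation}

(III) {\it Let $\kappa>0$ and $v\le1/10$. Suppose that the fields start at rest, with}
\begin{equation}
|\chi_0|\le\tfrac23,\qquad s\equiv|\sigma_0|-\tfrac12|\chi_0|\ge4v,\qquad V(x_0)-1\le\tfrac19H_0^2\chi_0^2, \tag{7}
\end{equation}
{\it where $H_0$ is the initial Hubble parameter. Then}
\begin{equation}
{\cal N}\ge2.6\,\frac{s^6}{v^4}-1. \tag{8}
\end{equation}

We begin with some identities. Primes denote derivatives with respect to $N=\ln a$. Define
\begin{equation}
E=\rho-1,\qquad h^2=\frac13+\frac\kappa{a^2},\qquad \epsilon=-\frac{H'}H,\qquad \bar\epsilon=-\frac{h'}h. \tag{9}
\end{equation}
Then $H^2=h^2+E/3$ and $\epsilon=(p^2/2+\kappa/a^2)/H^2\in[0,3]$. The function $\bar\epsilon$ lies in $[0,1]$ and does not increase. Since $0\ge\rho'\ge-6\rho$ and $|x'|\le\sqrt6$, every solution with $\rho>0$ exists for all $N\ge0$. For $D=H\chi\dot\chi$, $S=H^2\chi^2$, $X=Hx\cdot p$ and $R=H^2x^2$, eq.(3) gives
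\begin{equation}
\begin{gathered}
E'=-3p^2,\qquad S'=2D-2\epsilon S,\qquad R'=2X-2\epsilon R,\\
D'=\dot\chi^2-\chi V_\chi-(3+\epsilon)D,\qquad X'=p^2-8U-8Y-(3+\epsilon)X.
\end{gathered} \tag{10}
\end{equation}
We also have
\begin{equation}
\chi V_\chi=6U+2Y^2+4Y\ge6U,\qquad U\ge-\min\Big(1,\frac{v^4}{216\sigma^4}\Big), \tag{11}
\end{equation}
where the last bound comes from minimizing $B-2Y$ over $\chi$. Consider now
\begin{equation}
K=E+\tfrac23D-\tfrac19S=\tfrac12\dot\sigma^2+\tfrac12\big(\dot\chi+\tfrac23H\chi\big)^2+U-\tfrac13S. \tag{12}
\end{equation}
Eqs.(10) and (11) imply
\[
K'+4K\le-\dot\sigma^2-\tfrac13\dot\chi^2+\big(\tfrac49-\tfrac23\epsilon\big)D-\tfrac29(2-\epsilon)S.
\]
The right hand side is affine in $\epsilon$. It equals $-\dot\sigma^2-\frac13(\dot\chi-\frac23H\chi)^2-\frac8{27}S$ at $\epsilon=0$, and $-\dot\sigma^2-\frac13(\dot\chi+\frac23H\chi)^2$ at $\epsilon=4/3$. Therefore
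\begin{equation}
(a^4K)'\le0\quad\mbox{as long as }\epsilon\le4/3. \tag{13}
\end{equation}

The proof of (I) and (II) rests on three lemmas. The first says when the valley captures a trajectory.

\medskip
{\it Lemma 1. There are absolute constants $A>1$ and $s_0>0$ with the following property. Suppose that, at some instant and for some $s$,
\begin{equation}
E\le s^2h^2,\qquad |\sigma|\ge As,\qquad 2v^{1/3}\le s\le s_0,\qquad v^4h\le s^3. \tag{14}
\end{equation}
Then $|\sigma|>s$ during the next $s^6/v^4$ e-foldings, and ${\cal N}\ge v^{-2}$.}
\medskip

To prove this, reset $a=1$ at that instant and call the value of $h$ there $h_c$. Consider the maximal interval on which $|\sigma|>s$ and $E<h^2/4$. On it, eq.(11) gives $-U\le s^2h^2$. Hence, for small $s_0$, we have $h/2\le H\le2h$ and $\epsilon\le(5/4+s^2)/(1-s^2)\le4/3$. From $B\ge16s^2\chi^6/v^8$ we get
\[
Y\le CB^{2/3}(v^4/s^4)^{1/3},\qquad S\le CB^{1/3}(v^4h^3/s)^{2/3}.
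\]
Put $Q=p^2+Y^2+B$ and $\Delta=v^4/s^4+v^4h^3/s$. By Young's inequality, both $E$ and $K$ lie between $Q/4-C\Delta$ and $C(Q+\Delta)$. Eq.(14) gives $\Delta\le4s^2h^2$ throughout the interval, so $K\le Cs^2h_c^2$ initially. Eq.(13) then yields
\begin{equation}
Q\le C\big(s^2h_c^2a^{-4}+\Delta\big). \tag{15}
\end{equation}
Since $h\ge h_c/a$, it follows that $E\le Cs^2h^2<h^2/8$ for small $s_0$. Thus the interval can end only at $|\sigma|=s$.

Using also $h\le1+h_c/a$, we find from eq.(15) that $B/H^2\le C(s^2/a+v^4/s^4)$, and that $|\sigma'|\le Cs$ initially. The equation for $\sigma$ reads
\[
\sigma''+(3-\epsilon)\sigma'=-\frac{2B}{\sigma H^2},
\]
and its friction coefficient is at least $5/3$. Consequently
\begin{equation}
\int_0^N|\sigma'|\,dN\le\frac35\Big(|\sigma'(0)|+\int_0^N\frac{2B}{sH^2}\,dN\Big)\le C\Big(s+\frac{v^4N}{s^5}\Big). \tag{16}
\end{equation}
The constant here does not depend on $A$. For large enough $A$, the interval therefore lasts beyond $N=s^6/v^4\ge64v^{-2}$. During it $\dot a=aH$ grows by a factor of at least $e^N/(Ch_c)$, where $h_c\le v^{-4}$. This gives ${\cal N}\ge v^{-2}$ for small $s_0$ and proves the lemma. We call a trajectory {\it uncaptured} if eq.(14) never holds on it.

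The second lemma is a decay estimate which holds whether or not the trajectory is captured. For $E>0$, put
\[
\omega_1=vE^{1/8},\qquad \omega_2=vh\,(E^{-3/8}+E^{-1}),\qquad \omega=\omega_1+\omega_2.
\]

{\it Lemma 2. There is an absolute constant $\eta\in(0,1/3]$ with the following property. Suppose that $\lambda\le\eta$, that $\rho\le\rho_0$ initially, and that $E>0$ and $\omega_2\le\eta$ at $N=N_1$. Then $\omega\le3\eta$ and $|D|+S\le E$ on $[0,N_1]$, and}
\begin{equation}
E(N+n)\le2E(N)\,e^{-9n/2}\qquad(0\le N\le N+n\le N_1). \tag{17}
\end{equation}

Indeed, $E>0$ on $[0,N_1]$, so $|\chi|\le Cv\rho^{1/8}$, $|p|\le\sqrt{2\rho}$ and $H\le h+\sqrt E$. These bounds give $|D|\le C\omega E$ and $S\le C\omega^2E$. By eqs.(10) and (11), $J=E+\frac34D$ obeys $J'\le-\frac92E+\frac92|D|$. Let $[N_2,N_1]$ be an interval on which $\omega\le4\eta$. For small $\eta$, we have on it $J=E(1+O(\eta))$ and
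\begin{equation}
(\ln J)'\le-\tfrac92+C\omega\le-4. \tag{18}
\end{equation}
Hence $E(N+n)\le\frac32E(N)e^{-4n}$ there, while $h(N+n)\ge h(N)e^{-n}$. Since $\omega_1(N_2)\le\lambda\le\eta$, this gives
\[
\omega_1\le\tfrac32\eta\,e^{-(N-N_2)/2},\qquad \omega_2\le\tfrac32\eta\,e^{-(N_1-N)/2}.
\]
So in fact $\omega\le3\eta$, and by continuity we may take $N_2=0$. Then $\int\omega\,dN\le6\eta$, and integration of the first inequality in eq.(18) gives eq.(17).

The rate $9/2$ is that of a field oscillating in a $\chi^6$ potential at fixed $\sigma$. The third lemma shows that uncaptured trajectories achieve the higher rate $24/5$, which belongs to a homogeneous potential of degree eight. Let $c_0$ be a small absolute constant, fixed below. Let $N_0$ be the least $N\ge0$ at which $\rho_0e^{-9N/2}\le c_0h^2$, and define
\begin{equation}
\bar E(N)=\rho_0\,e^{3N_0/10}e^{-24N/5}. \tag{19}
\end{equation}

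{\it Lemma 3. Let $N_1\ge N_0$, and put $E_1=\bar E(N_1)$, $h_1=h(N_1)$ and $s_1=\sqrt{E_1}/h_1$. Suppose that
\begin{equation}
\lambda\le\eta,\qquad vh_1(E_1^{-3/8}+E_1^{-1})\le\eta,\qquad s_1\ge4v^{1/3}. \tag{20}
\end{equation}
Then every uncaptured trajectory which starts with $\rho\le\rho_0$ has $E\le CE_1$ and $|\sigma|\le Cs_1$ at $N=N_1$.}
\medskip

Take $c_0\le s_0^2/2$, so that $s_1\le\sqrt{c_0}\le s_0$. Note that, for $s=\sqrt E/h$, the last condition in eq.(14) is just $vh\le E^{3/8}$. If $E(N_1)\le E_1$, then eq.(14) with $s=s_1$ can fail only through $|\sigma|<As_1$, and we are done. So assume $E(N_1)>E_1$, in which case Lemma 2 applies. On $I=[N_0,N_1]$ it gives
\begin{equation}
E\le2\rho_0e^{-9N/2}\le2c_0h^2e^{-5(N-N_0)/2},\qquad \sqrt E/h\ge s_1/\sqrt2. \tag{21}
\end{equation}
Thus $s=\sqrt E/h$ satisfies all the conditions in eq.(14) which do not involve $\sigma$. As the trajectory is uncaptured, $h|\sigma|<A\sqrt E$ on $I$. Moreover, $h\le H\le2h$ and $vh\le E$ there, and eq.(11) gives $\sigma^2p^2\le2\sigma^2E+2v^2$. Together with $|D|+S\le E$, these bounds imply
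\begin{equation}
R+|X|\le CE\quad\mbox{on }I. \tag{22}
\end{equation}
Next, $\epsilon-\bar\epsilon=(p^2/2-\bar\epsilon E/3)/H^2$. Using $p^2=-E'/3$, integrating by parts and applying eq.(21), we obtain
\begin{equation}
\int_I|\epsilon-\bar\epsilon|\,dN\le Cc_0. \tag{23}
\end{equation}
The constants in eqs.(22) and (23) do not depend on $c_0$.

Now introduce
\[
G=E+\tfrac35X-\gamma R,\qquad \Xi=\tfrac14E-G,\qquad \gamma=\tfrac{27}{50}-\tfrac3{10}\bar\epsilon.
\]
Here $\gamma\ge6/25$ and $\gamma'\ge0$. Eq.(10) gives the exact relation
\begin{equation}
G'+\tfrac{24}5G=-\tfrac{24}5Y-\big[\gamma\big(\tfrac{24}5-2\bar\epsilon\big)+\gamma'\big]R+Z\le Z, \tag{24}
\end{equation}
where $Z=(\epsilon-\bar\epsilon)(2\gamma R-\frac35X)$, so that $|Z|\le C|\epsilon-\bar\epsilon|E$. From this relation and $U\ge-2Y$ we get
\begin{equation}
\begin{aligned}
\Xi'+4\Xi&=\tfrac95E-\tfrac34p^2+\tfrac{24}5Y+\tfrac{12}{25}X+[\gamma(4-2\bar\epsilon)+\gamma']R-Z\\
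&\ge\tfrac3{20}p^2+\tfrac{12}{25}(X+R)-Z\ \ge\ -Z.
\end{aligned} \tag{25}
\end{equation}
The last step uses $X^2\le p^2R$.

We claim that $G\ge E/8$ on $[N_0,N_1-n_0]$, for a large absolute constant $n_0$. If this failed at some $N$, we would have $\Xi(N)>E(N)/8$. Eqs.(17), (23) and (25) would then give
\[
e^{4n_0}\,\Xi(N+n_0)\ge\big(\tfrac18-Cc_0\big)E(N)\ge\tfrac1{16}E(N),
\]
where we now fix $c_0$ small enough for the last inequality. But eqs.(17) and (22) give $\Xi(N+n_0)\le CE(N)e^{-9n_0/2}$. For large $n_0$ the two bounds are incompatible, which proves the claim.

On $[N_0,N_1-n_0]$, eq.(24) therefore gives $(\ln G)'\le-\frac{24}5+C|\epsilon-\bar\epsilon|$. Since $G(N_0)\le C\bar E(N_0)$, we conclude that
\[
E(N_1)\le E(N_1-n_0)\le8G(N_1-n_0)\le CE_1.
\]
If instead $N_1<N_0+n_0$, the same conclusion follows from $E(N_1)\le E(N_0)\le2\bar E(N_0)$. Finally, $|\sigma|<A\sqrt E/h\le Cs_1$ at $N_1$. This proves Lemma 3.

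We can now count the failures. With $N$ as time, eq.(3) becomes $x'=p/H$, $p'=-3p-\nabla V/H$. Since $H$ depends on $(x,p)$ only through $\rho$, the divergence of this vector field is exactly $-6$. The flow up to $N_1$ is thus one to one and multiplies volumes by $e^{-6N_1}$. For $E_*>0$, the volume of the set $E\le E_*$, $|\sigma|\le\ell$ is
\begin{equation}
2\pi\int_{|\sigma|\le\ell}(E_*-U)_+\,d\sigma\,d\chi\le C\big(v^{4/3}E_*^{7/6}\ell^{2/3}+v^2\big). \tag{26}
\end{equation}
To see this, write $E_*-U=(E_*-B/2)+(2Y-Y^2-B/2)$. The first bracket is positive only for $|\chi|<(v^8E_*/8\sigma^2)^{1/6}$, and gives the first term. The second is positive only for $|\chi|<2^{1/4}v$ and $|\sigma|<v^2/(2|\chi|)$. It is at most $2Y$, and gives the second term.

On the other hand, for $\lambda\le L$ we have $V\le\frac34\rho_0$ on the rectangle $|\sigma|\le L$, $|\chi|\le\frac13(v^8\rho_0/L^2)^{1/6}$. So the volume of $\Gamma$ is at least $v^{4/3}\rho_0^{7/6}L^{2/3}/C$. By Lemma 1, every failing trajectory is uncaptured. We combine Lemma 3 with eq.(26) and use $e^{6N_1}=\rho_0^{5/4}e^{3N_0/8}E_1^{-5/4}$. For any $N_1\ge N_0$ satisfying eq.(20), the result is
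\begin{equation}
P\le C\Big(\frac\lambda L\Big)^{2/3}e^{3N_0/8}\Big[E_1^{-1/12}\Big(\frac{s_1}v\Big)^{2/3}+E_1^{-5/4}\Big]. \tag{27}
\end{equation}

In the flat case, $h^2=1/3$, $\bar E(N_0)=c_0/3$ and $e^{3N_0/8}=(3\rho_0/c_0)^{1/12}$. Choose $N_1$ so that $E_1=v^{4/9}$, which makes $s_1=\sqrt3\,v^{2/9}$. Since $v\le\lambda\le\lambda_0$, both $N_1\ge N_0$ and eq.(20) hold for small $\lambda_0$. The square bracket in eq.(27) is at most $Cv^{-5/9}$, and (I) follows.

In the open case, $\bar E(N_0)=c_0h^2(N_0)$, and $h^2\ge\kappa/a^2$ gives $e^{5N_0/2}\le3/(c_0\Omega)$. The function $vh\bar E^{-3/8}$ increases without bound. At $N_0$ it is at most $\lambda/\sqrt{c_0}$, which is less than $\eta/2$ for small $\lambda_0$. Choose $N_1$ to be the point where it equals $\eta/2$, so that $s_1=2vE_1^{1/8}/\eta$. The equations defining $N_0$ and $N_1$ involve only $v^8\rho_0=\lambda^8$ and $v^8h^2=(v^8+\Omega\lambda^8e^{-2N})/3$. Hence, as $v\to0$ at fixed $\lambda$ and $\Omega$, both $N_0$ and $N_1$ have finite limits, $E_1\to\infty$, and $s_1$ has a positive limit. For small $v$, eq.(20) therefore holds and the square bracket in eq.(27) is at most $C$. This proves (II).

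We turn to (III). By symmetry we may take $\sigma_0>0$ and $\chi_0\ge0$. For $\chi_0=0$ the fields stay at rest with $\rho=1$, and ${\cal N}=\infty$. So let $\chi_0>0$, and consider the maximal time interval on which $\sigma>s/2$ and $\epsilon<4/3$. The last condition in eq.(7) says that $K\le0$ initially. By eq.(13) this persists, that is,
\begin{equation}
\dot\sigma^2+\big(\dot\chi+\tfrac23H\chi\big)^2\le\tfrac23H^2\chi^2-2U. \tag{28}
\end{equation}
At $\chi=0$ this would force $p=0$, which is a stationary solution and cannot be reached in finite time. So $\chi$ stays positive. Also $\dot\sigma\le0$, because $d(a^3\dot\sigma)/dt=-a^3V_\sigma\le0$. We note that
\begin{equation}
U=\frac{\chi^4}{v^8}\big[\chi^2(\chi^2+16\sigma^2)-2v^4\big],\qquad \epsilon=1+\frac{p^2-V}{3H^2}. \tag{29}
\end{equation}

The first stage of the motion lasts while $U>0$. During it $V_\chi=8\chi^3[\chi^2(\chi^2+12\sigma^2)-v^4]/v^8>0$, so $\dot\chi\le0$ and $\chi\le2/3$. Eq.(28) gives $p^2\le2.2H^2\chi^2$, and hence $\epsilon<1.33$. The combination $u=2\sigma-\chi$ obeys
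\begin{equation}
\frac d{dt}(a^3\dot u)=\frac{8a^3\chi^3}{v^8}\big[\chi^2u\,(6\sigma-\chi)-v^4\big]. \tag{30}
\end{equation}
The square bracket is positive whenever $U>0$ and $u\ge s$. For $\chi\le\sigma/2$ this follows from eq.(29), since
\[
u(6\sigma-\chi)\ge\tfrac{33}4\sigma^2>\tfrac12(\chi^2+16\sigma^2).
\]
For $\chi\ge\sigma/2$ it follows from $\chi^2u(6\sigma-\chi)\ge\sigma^3u\ge u^4/8>v^4$. Thus $u$ never falls below its initial value $2s$, and our interval cannot end during this stage. If $U>0$ forever, then $\dot a\ge a/\sqrt3$ and ${\cal N}=\infty$. Otherwise let $t_1\ge0$ be the first time at which $U\le0$, and from now on let the subscript 1 refer to this time. Either $U=0$ at $t_1$, or $t_1=0$ and $p=0$ there. In both cases
\begin{equation}
\sigma_1\ge s+\tfrac12\chi_1,\qquad \dot\chi_1\le0,\qquad \dot\sigma_1^2\le\tfrac23H_1^2\chi_1^2,\qquad p_1^2\le2.2H_1^2\chi_1^2. \tag{31}
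\end{equation}

In the second stage $U$ remains non-positive. While $\dot\chi\le0$, this is clear from eq.(29). Once $\dot\chi$ vanishes, we have $\frac12\dot\chi^2+U\le0$, and this quantity has time derivative $-3H\dot\chi^2+V_\sigma\dot\sigma\le0$. Since $\sigma>2v$, it follows that
\begin{equation}
\chi^2\le\frac{v^4}{8\sigma^2}\le\frac1{3200},\qquad V_\sigma\le\frac{v^4}{16\sigma^5},\qquad -U\le\delta\equiv\frac1{3456}. \tag{32}
\end{equation}
In particular, $H^2\ge b^2\equiv(1-\delta)/3$. Eq.(28) now gives $|p|<0.07H$, so $\epsilon<1.01$ and the interval can end only at $\sigma=s/2$. Integrating the equation for $\sigma$, and using that $\sigma$ and $H$ do not increase, we find
\begin{equation}
-\dot\sigma\le|\dot\sigma_1|\Big(\frac{a_1}a\Big)^3+\frac{v^4}{48b\,\sigma^5}. \tag{33}
\end{equation}
As $H\ge H_1(a_1/a)^{4/3}$, the time integral of the first term is at most $\frac35|\dot\sigma_1|/H_1<\chi_1/2$. Hence
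\[
y=\sigma-\tfrac12\chi_1+\int_{t_1}^t|\dot\sigma_1|(a_1/a)^3dt
\]
satisfies $y\le\sigma$ and $y(t_1)\ge s$. By eq.(33), $d(y^6)/dt\ge-v^4/(8b)$ while $y>0$. The second stage therefore lasts at least a time $T=63bs^6/(8v^4)$, for which $bT\ge2.6\,s^6/v^4$.

During this time $\dot a^2\ge\kappa+b^2a^2$. Writing $ba=\sqrt\kappa\sinh\tau$, we get $\dot a\ge\sqrt\kappa\cosh\tau$ and $\dot\tau\ge b$. At $t_1$, eqs.(31) and (32) give $\dot a_1\le1.01\sqrt\kappa\cosh\tau_1$. So $\dot a$ grows by a factor of at least $\cosh(bT)/1.01\ge e^{bT-1}$, which proves (III).

It remains to discuss what these bounds mean for the naturalness of the model. By (I), the success rate for the equations of ref.(3) tends to 100\% as $v\to0$ whenever $\rho_0\ll L^4v^{-2/3}$. The field range $L$ may be far below the Planck scale. In that case a typical trajectory is not captured at the outset, since in a flat universe eq.(14) requires $E\le\sigma^2/3$. The proof allows it to cross $\sigma=0$ any number of times first. The conclusion also holds for any prior whose density is bounded by a multiple of the uniform one. For example, restricting the initial kinetic energy to at most $f\rho_0$, with $f\le1/4$, multiplies the bounds by at most $C/f$.

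Negative curvature removes the need to start near the inflationary energy scale. If $\varrho_0=\mu^4\rho_0$ is the physical energy density and $L=M$, eq.(6) reads
\[
P\le C\,\Omega^{-3/20}(\varrho_0/M^4)^{1/12},
\]
with no dependence on $\mu$. Thus, for sufficiently small $v$, almost all initial data inflate when $\varrho_0\ll M^4$, which is the range where the effective theory is most reliable. Even a small curvature, $\Omega\gg(\varrho_0/M^4)^{5/9}$, is enough.

Typical members of $\Gamma$ have $|\chi|$ smaller than $|\sigma|$, whereas (III) covers comparable values and contains no unknown constant. The parameters of ref.(3), $M=9.4\times10^{17}$ GeV and $\mu=8.7\times10^{14}$ GeV, give $v\simeq0.024$. Every starting point at rest with $|\chi_0|\le\frac23m_P$ and $|\sigma_0|\ge\frac12|\chi_0|+0.15\,m_P$ then yields more than 85 e-foldings, provided the curvature is large enough for the last condition in eq.(7). For $\sigma_0=\chi_0=0.3\,m_P$, a Hubble parameter $H_0\ge0.14\,m_P$ suffices.

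Our results have limits. We have not evaluated the constants in (I) and (II), so they give no percentage at $v=0.024$. Their ensemble also differs from the zero-velocity grids of refs.(3,6). For a flat universe starting at rest with comparable field values and $\rho\gg1$, the evidence remains numerical. As in ref.(3), we have treated two real, homogeneous, classical fields without supergravity corrections. Within this setting we have proved that smooth hybrid inflation follows from a fraction of initial data tending to one in the regimes of (I) and (II), and from every point of the wedge in (III).

\section*{References}

\begin{enumerate}
\item A. D. Linde, Phys. Rev. \underline{D49} (1994) 748.

\item G. Lazarides and C. Panagiotakopoulos, Phys. Rev. \underline{D52} (1995) R559.

\item G. Lazarides, C. Panagiotakopoulos and N. D. Vlachos, Phys. Rev. \underline{D54} (1996) 1369.

\item G. Lazarides and N. D. Vlachos, Phys. Rev. \underline{D56} (1997) 4562; N. Tetradis, Phys. Rev. \underline{D57} (1998) 5997.

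\item L. E. Mendes and A. R. Liddle, astro-ph/0006020.

\item S. Clesse and J. Rocher, Phys. Rev. \underline{D79} (2009) 103507.

\item S. Clesse, C. Ringeval and J. Rocher, arXiv:0909.0402.

\item R. Easther and L. C. Price, arXiv:1304.4244.

\item G. W. Gibbons, S. W. Hawking and J. M. Stewart, Nucl. Phys. \underline{B281} (1987) 736; G. N. Remmen and S. M. Carroll, arXiv:1309.2611; D. Sloan, arXiv:1407.3977.

\item M. S. Turner, Phys. Rev. \underline{D28} (1983) 1243.

\item S. I. Pohozaev, Soviet Math. Dokl. \underline{6} (1965) 1408.

\item B. Freivogel, M. Kleban, M. Rodr\'{\i}guez Mart\'{\i}nez and L. Susskind, hep-th/0505232.

\item K. Dutta, P. M. Vaudrevange and A. Westphal, JCAP \underline{01} (2012) 026.
\end{enumerate}

\end{document}
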